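\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lna}{l_{n,\alpha}}
\newcommand{\HS}{\mathrm{HS}}

\title{\bf On the Rate of Convergence to the Semi-Circular Law:\\
a Proof by Recursion in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathbf W=n^{-1/2}\mathbf X$ be a Wigner matrix of order $n$, where the
entries of $\mathbf X$ have mean zero, variance one and uniformly
sub-exponential tails. G\"otze and Tikhomirov showed that, with high
probability, its spectral distribution function is within $O(n^{-1}\log^b n)$
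of the semi-circular law. We give a short self-contained proof of their
theorem. The matrix is built up one row and column at a time while the spectral
parameter moves along a straight line. The normalized error of the Stieltjes
transform then grows no faster than a martingale, in the bulk and at the edges
alike.
\end{abstract}

\section{Introduction}

Let $n\ge3$ and let $\mathbf X=(X_{jk})_{j,k=1}^n$ be a real symmetric or complex
Hermitian matrix whose entries $X_{jk}$, $j\le k$, are independent, not
necessarily with the same distribution. Suppose that, for some $A,\varkappa>0$,
\begin{equation}\label{cond}
 \E X_{jk}=0,\qquad \E|X_{jk}|^2=1,\qquad
 \Pr\{|X_{jk}|>t\}\le A\exp\{-t^{\varkappa}\}\quad(t\ge1).
\end{equation}
Write $\mathcal F_n(x)$ for the proportion of eigenvalues of
$\mathbf W=n^{-1/2}\mathbf X$ in $(-\infty,x]$, and $G$ for the distribution
function with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. Their Stieltjes
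transforms are
\[
 m_n(z)=\frac1n\Tr(\mathbf W-z\mathbf I)^{-1},\qquad
 s(z)=\int\frac{dG(\lambda)}{\lambda-z},\qquad z=u+iv,\quad v>0.
\]
Our subject is the Kolmogorov distance $\Delta_n^*=\sup_x|\mathcal F_n(x)-G(x)|$.

G\"otze and Tikhomirov \cite{GT03} proved that $\Delta_n^*=O_P(n^{-1/2})$. The
rigidity theorem of Erd\H{o}s, Yau and Yin \cite{EYY} gives
$\Delta_n^*\le n^{-1}(\log n)^{C\log\log n}$ with high probability. G\"otze and
Tikhomirov \cite{GT11} reduced the exponent of the logarithm to a constant. With
the notation
\[
 \lna=\log n\,(\log\log n)^{\alpha},\qquad \beta_n=\lna^{1+1/\varkappa},
\]
their main theorem reads as follows.

\begin{thm}\label{main}
Assume \eqref{cond} and let $\alpha>0$. Then
\[
 \Pr\{\Delta_n^*>n^{-1}\beta_n^4\log n\}\le C\exp\{-c\,\lna\},
\]
where $C,c>0$ depend only on $A$, $\varkappa$ and $\alpha$.
\end{thm}

The aim of this paper is a simple proof of Theorem \ref{main}. We derive it from
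the following bound, which allows $c=1$ and $C\beta_n^2$ in place of $\beta_n^4$.
Throughout, $L=1+\log n$, so that $L>2$.

\begin{thm}\label{main2}
Assume \eqref{cond}. There is a constant $C$, depending only on $A$ and
$\varkappa$, such that for all $p\ge L$
\[
 \Pr\{\Delta_n^*>Cn^{-1}p^{2+2/\varkappa}L\}\le Cn^{10}e^{-p}.
\]
\end{thm}

Smaller powers of the logarithm are known for identically distributed entries,
with other bounds on the probability. Cacciapuoti, Maltsev and Schlein
\cite{CMS} obtained the rate $n^{-1}\log n$ at a fixed point $x$ for sub-Gaussian
entries. G\"otze, Naumov, Tikhomirov and Timushev \cite{GNTT} obtained
$n^{-1}\log^2n$ for $\Delta_n^*$ assuming $4+\delta$ moments. Our contribution is
the proof rather than the rate.

Such results rest on the local semi-circular law, that is, a bound for $|m_n-s|$
of order $(nv)^{-1}$ up to small factors. Its proof has been simplified several
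times; see \cite{EKYY,CMS,GNTT,HKR} and the lectures \cite{BK}. These proofs have
three parts. The entries of the resolvent are bounded by an induction on the
scale $v$. High moments of $1+zm_n+m_n^2$ are estimated by fluctuation averaging,
by a Stein-type argument or by a cumulant expansion. Finally, one studies the
stability of the equation $1+zs+s^2=0$, which degenerates at $\pm2$.

A second approach is the method of characteristics, which goes back to Pastur
\cite{P}. With a Brownian flow, as in Huang and Landon \cite{HL}, it produces a
Gaussian component, which for general entries has to be removed by a comparison
argument, as in \cite{CES}. Von Soosten and Warzel \cite{SW} avoided the
comparison for a class of regular sub-Gaussian densities and obtained the weaker
error $(nv)^{-1/2}$ in the bulk. Henheik and Knowles \cite{HK} avoided it for
Erd\H{o}s--R\'enyi graphs by means of a jump process.

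We also use characteristics, but our time variable is the dimension. Let
$\mathbf W_k$ be the upper left $k\times k$ block of $\mathbf W$, and put
\begin{equation}\label{fk}
 f_0(z)=z,\qquad f_k(z)=z+\frac1n\Tr(\mathbf W_k-z\mathbf I)^{-1},
 \quad 1\le k\le n.
\end{equation}
Schur's formula gives $f_k\approx f_{k-1}-f_{k-1}'/(nf_{k-1})$. At a point where
$f_{k-1}\approx w$, this change is cancelled if the argument is shifted by
$1/(nw)$. Hence $f_k(w+\frac k{nw})$ should stay close to $f_0(w)=w$. For $k=n$
and $w=z+s(z)$ this says that $m_n(z)\approx s(z)$. Each step uses a new
independent row, so the errors are almost martingale differences. None of the
three parts listed above is needed, and there is no truncation or comparison.
Lemmas \ref{row} and \ref{key} and Proposition \ref{local} contain the whole
argument.

The use of a stopping time along a characteristic, and the summation of errors
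against the decrease of $\im z$, are taken from the continuous-time arguments,
in particular \cite{HL,SW}. The limiting transport equation for minors is known
in free probability \cite{ST,JP}. On the global scale, Marchenko and Pastur
\cite{MP} already derived a first order equation by adding rank one terms
successively. Rank one updates with a moving real spectral parameter underlie
the barrier method for extreme eigenvalues \cite{BSS,SV}. We do not know of an
earlier proof of the local law by the present recursion. The general tools in
Section \ref{smooth} and Subsection \ref{moments} are known, and we prove them
for completeness.

\section{A bound for the Kolmogorov distance via Stieltjes transforms}
\label{smooth}

We use a variant of Pleijel's inequality \cite{Pl}, which was applied to Wigner
matrices by Erd\H{o}s and Schr\"oder \cite{ES}. It involves the Stieltjes
transform on one vertical segment only.

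\begin{prop}\label{smoothing}
Let $F$ be a distribution function with Stieltjes transform $S_F$. Let $|x|\le2$
and $0<\eta\le V$. If $|S_F(x+iv)-s(x+iv)|\le a/v$ for $\eta\le v\le V$, then
\[
 |F(x)-G(x)|\le a\Big(3+\log\frac V\eta\Big)+2\eta\im s(x+i\eta)+\frac{10}{V^2}.
\]
\end{prop}

\begin{proof}
For real $t$ put
\[
 K(t)=\int_\eta^V\frac{t\,dv}{t^2+v^2}+\frac{\eta t}{t^2+\eta^2}
      +\frac{Vt}{t^2+V^2},\qquad
 Q(t)=\frac{\eta^2}{t^2+\eta^2}+\frac{t^2}{t^2+V^2}.
\]
With the convention $\sgn0=-1$ we claim that
\begin{equation}\label{kernel}
 \Big|\frac\pi2\sgn t-K(t)\Big|\le\pi Q(t).
\end{equation}
This is clear for $t=0$, and by symmetry we may assume $t>0$. Let
$\vartheta_1=\arctan(\eta/t)$ and $\vartheta_2=\arctan(t/V)$. Then
\[
 \frac\pi2-K(t)=\sum_{j=1}^2(\vartheta_j-\sin\vartheta_j\cos\vartheta_j),\qquad
 Q(t)=\sum_{j=1}^2\sin^2\vartheta_j.
\]
For $0\le\vartheta\le\frac\pi2$ the number
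$\vartheta-\sin\vartheta\cos\vartheta=2\int_0^\vartheta\sin^2y\,dy$ lies between
$0$ and $\pi\sin^2\vartheta$. This proves \eqref{kernel}.

Put $t=\lambda-x$ and integrate \eqref{kernel} with respect to $dF(\lambda)$ and
$dG(\lambda)$. We obtain
\[
 |F(x)-G(x)|\le\frac1\pi\Big|\int K\,d(F-G)\Big|+\Big|\int Q\,d(F-G)\Big|
 +2\int Q\,dG.
\]
The real and imaginary parts of $(t-iv)^{-1}$ are $t/(t^2+v^2)$ and
$v/(t^2+v^2)$, and the second term of $Q$ equals $1-V^2/(t^2+V^2)$. Hence the
first two integrals are bounded in modulus by $a(2+\log(V/\eta))$ and $2a$. The
third is at most $\eta\im s(x+i\eta)+5V^{-2}$, because
$\int(\lambda-x)^2dG(\lambda)=1+x^2\le5$.
\end{proof}

\section{Auxiliary Lemmas}

From now on $C$ denotes constants depending only on $A$ and $\varkappa$. We write
$\|\xi\|_p=(\E|\xi|^p)^{1/p}$ and
$\|\mathbf M\|_{\HS}^2=\Tr\mathbf M\mathbf M^*$.

\subsection{Moment inequalities}\label{moments}

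By \eqref{cond} we have $\E|X_{jk}|^q\le1+A\,\Gamma(1+q/\varkappa)$, and so
\begin{equation}\label{mom}
 \|X_{jk}\|_q\le Cq^{1/\varkappa},\qquad q\ge1.
\end{equation}
The next two lemmas are standard; for the first see Rio \cite{Rio} or Ricard and
Xu \cite{RX}. Both are proved in the Appendix.

\begin{lem}\label{mart}
Let $p\ge2$ and let $\xi,\zeta\in L^p$ be complex random variables with
$\E\{\zeta\,|\,\xi\}=0$. Then
$\|\xi+\zeta\|_p^2\le\|\xi\|_p^2+p\|\zeta\|_p^2$.
\end{lem}

\begin{lem}\label{quad}
Let $p\ge2$. Let the vector $\mathbf x$ have independent coordinates with
$\E x_j=0$, $\E|x_j|^2=1$ and $\|x_j\|_{2p}\le\mu$. Then, for every non-random
complex matrix $\mathbf M$,
\[
 \|\mathbf x^*\mathbf M\mathbf x-\Tr\mathbf M\|_p\le2p\mu^2\|\mathbf M\|_{\HS}.
\]
\end{lem}

\subsection{Adding one row and column}

Let $\E_k$ denote conditional expectation given $\mathbf W_k$, with $\E_0=\E$.
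The functions \eqref{fk} satisfy
\begin{equation}\label{ward}
 |f_k'(z)|\le1+\frac1n\sum_\lambda\frac1{|\lambda-z|^2}=\frac{\im f_k(z)}v,
\end{equation}
where $\lambda$ runs over the eigenvalues of $\mathbf W_k$. In particular
$f_k(z)\ne0$.

\begin{lem}\label{row}
Let $1\le k\le n$ and $z=u+iv$, $v>0$. Put $f=f_{k-1}(z)$, $f'=f_{k-1}'(z)$ and
$\sigma^2=\im f/(nv|f|^2)$. Then
\begin{equation}\label{step}
 f_k(z)=f-\frac{f'}{nf}-\frac{\theta}{nv},
\end{equation}
where the random variable $\theta$ satisfies, for all $p\ge2$,
\begin{equation}\label{theta}
 (\E_{k-1}|\theta|^p)^{1/p}\le Cp^{1+2/\varkappa}\sigma,\qquad
 |\E_{k-1}\theta|\le C\sigma^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathbf R=(\mathbf W_{k-1}-z\mathbf I)^{-1}$ and
$\mathbf x=(X_{1k},\ldots,X_{k-1,k})^T$. For $k=1$ the terms containing them are
absent. By Schur's formula,
\[
 \frac{\det(z\mathbf I-\mathbf W_k)}{\det(z\mathbf I-\mathbf W_{k-1})}
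 =z-\frac{X_{kk}}{\sqrt n}+\frac1n\mathbf x^*\mathbf R\mathbf x=:\varphi(z).
\]
Taking logarithmic derivatives gives $f_k(z)=f-\varphi'/(n\varphi)$. This is
\eqref{step} with $\theta=v(\varphi'/\varphi-f'/f)$. As in \eqref{ward},
\[
 |\varphi'|\le1+\frac1n\mathbf x^*\mathbf R^*\mathbf R\mathbf x
 =\frac{\im\varphi}v,\qquad\text{so that}\qquad v|\varphi'/\varphi|\le1.
\]

The difference $\varepsilon=\varphi-f$ and its derivative are
\[
 \varepsilon=-\frac{X_{kk}}{\sqrt n}
   +\frac1n(\mathbf x^*\mathbf R\mathbf x-\Tr\mathbf R),\qquad
 \varepsilon'=\frac1n(\mathbf x^*\mathbf R^2\mathbf x-\Tr\mathbf R^2).
\]
Since $(\mathbf x,X_{kk})$ is independent of $\mathbf W_{k-1}$, we have
$\E_{k-1}\varepsilon=\E_{k-1}\varepsilon'=0$. Moreover
$v\|\mathbf R^2\|_{\HS}\le\|\mathbf R\|_{\HS}$, and
$n^{-1}+n^{-2}\|\mathbf R\|_{\HS}^2=\sigma^2|f|^2$ by \eqref{ward}. Thus
\eqref{mom} and Lemma \ref{quad}, applied conditionally, give
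\begin{equation}\label{eps}
 \big(\E_{k-1}(|\varepsilon|+v|\varepsilon'|)^p\big)^{1/p}
 \le Cp^{1+2/\varkappa}\sigma|f|.
\end{equation}

From $f=\varphi-\varepsilon$ we get the identities
\[
 f\theta=v\varepsilon'-\varepsilon\,\frac{v\varphi'}{\varphi}
        =v\varepsilon'-\varepsilon\,\frac{vf'}f-\varepsilon\theta.
\]
The first shows that $|f\theta|\le v|\varepsilon'|+|\varepsilon|$, so the first
bound in \eqref{theta} follows from \eqref{eps}. The second shows that
$f\,\E_{k-1}\theta=-\E_{k-1}(\varepsilon\theta)$. By the Cauchy--Schwarz
inequality and the bounds just proved with $p=2$, this is at most $C\sigma^2|f|$
in modulus.
\end{proof}

\subsection{The Key Lemma}\label{keysec}

This subsection is deterministic. Put $w=w(z)=z+s(z)$. The classical equation
$s^2+zs+1=0$ means that $s=-1/w$ and $z=w+1/w$. We have $\im w>0$ and
$v=(1-|s|^2)\im w$, whence $|s|<1$.

Let $B\ge4$ and $H\ge4B$, and fix $z=u+iv$ such that
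\begin{equation}\label{domain}
 nv\im w\ge H.
\end{equation}
Define $h=1/(nw)$, $b=\im w/|w|^2$ and, for $0\le k\le n$,
\[
 z_k=w+kh,\qquad v_k=\im z_k=v+\frac{n-k}n\,b,\qquad
 Y_k=nv_k\big(f_k(z_k)-w\big).
\]
The points $z_k$ run from $z_0=w$ to $z_n=z$, and
\begin{equation}\label{ends}
 Y_0=0,\qquad Y_n=nv\big(m_n(z)-s(z)\big).
\end{equation}
By \eqref{domain} we have $b/n\le|h|\le v$. Therefore
\begin{equation}\label{harm}
 \delta_k:=\frac b{nv_k}\le\frac1{n-k+1},\qquad\sum_{k=1}^n\delta_k\le L.
\end{equation}

\begin{lem}\label{key}
Let $1\le k\le n$, $f=f_{k-1}(z_k)$ and $f'=f_{k-1}'(z_k)$. If $|Y_{k-1}|\le B$,
then
\begin{align}
 \frac{\im f}{nv_k|f|^2}&\le6\delta_k,\label{key1}\\
 nv_k\Big|f-\frac{f'}{nf}-w\Big|
 &\le|Y_{k-1}|+\Big(6+\frac{8B^2}H\Big)\delta_k.\label{key2}
\end{align}
\end{lem}

\begin{proof}
Put $g=f_{k-1}(z_{k-1})$. Since $v\le v_k\le v_{k-1}$, the hypothesis and
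\eqref{domain} give $|g-w|\le B/(nv_k)\le\frac14\im w$. With sums over the
eigenvalues of $\mathbf W_{k-1}$,
\begin{align}
 f-g&=h\Big(1+\frac1n\sum_\lambda
     \frac1{(\lambda-z_k)(\lambda-z_{k-1})}\Big),\label{t1}\\
 f-g-hf'&=-\frac{h^2}n\sum_\lambda
     \frac1{(\lambda-z_k)^2(\lambda-z_{k-1})}.\label{t2}
\end{align}
As $|h|\le v_k$, we have $|\lambda-z_{k-1}|\le2|\lambda-z_k|$. Hence \eqref{t1}
and \eqref{ward} imply
\begin{equation}\label{close}
 |f-g|\le\frac{2|h|\im g}{v_{k-1}}\le\frac4{nv_k},\qquad
 |f-w|\le\frac{2B}{nv_k}\le\frac12\im w.
\end{equation}
In particular $\im f\le\frac32\im w$ and $|f|\ge\frac12|w|$, which proves
\eqref{key1}.

For \eqref{key2} we use $hw=1/n$ to write
\begin{equation}\label{split}
 f-\frac{f'}{nf}-w=(g-w)+(f-g-hf')+\frac{hf'}f\,(f-w).
\end{equation}
By \eqref{t2} and \eqref{ward},
\[
 nv_k|f-g-hf'|\le\frac{n|h|^2\im f}{v_{k-1}}\le2\delta_k.
\]
By \eqref{ward} and the inequality
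$\big|\frac f{|f|}-\frac w{|w|}\big|\le2|f-w|/|w|$,
\[
 nv_k\Big|\frac{hf'}f\Big|\le\frac1{|w|}\,\frac{\im f}{|f|}
 \le b+\frac{2|f-w|}{|w|^2}.
\]
Insert these bounds in \eqref{split} and use $b|f-w|\le b|g-w|+b|f-g|$. The left
side of \eqref{key2} is then at most
\[
 (nv_k+b)|g-w|+2\delta_k+b|f-g|+\frac{2|f-w|^2}{|w|^2}.
\]
Since $nv_k+b=nv_{k-1}$, the first term is exactly $|Y_{k-1}|$. By \eqref{close}
the third term is at most $4\delta_k$, and the last is at most
\[
 \frac{8B^2}{(nv_k)^2|w|^2}=\frac{8B^2\delta_k}{nv_k\im w}
 \le\frac{8B^2}H\,\delta_k.\qedhere
\]
\end{proof}

\section{Large deviations of the Stieltjes transform}

We now add up the one-step bounds to obtain the local law.

\begin{prop}\label{local}
Assume \eqref{cond}. There is a constant $C_0\ge4$, depending only on $A$ and
$\varkappa$, with the following property. Let $p\ge L$ and
\begin{equation}\label{BH}
 B=C_0\,p^{2+2/\varkappa},\qquad H=48BL.
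\end{equation}
Then, for every $z=u+iv$ in the upper half-plane satisfying \eqref{domain},
\[
 \Pr\Big\{|m_n(z)-s(z)|>\frac B{nv}\Big\}\le ne^{-p}.
\]
\end{prop}

\begin{proof}
We keep the notation of Subsection \ref{keysec}. The constants $C$ and $C_1$
below do not depend on $C_0$. Put $Z_0=0$ and
\[
 Z_k=Y_k\,\mathbb I\Big\{\max_{0\le j<k}|Y_j|\le B\Big\},\qquad1\le k\le n.
\]
These variables are bounded, and the indicator is a function of
$\mathbf W_{k-1}$. On the event where it equals one, apply Lemma \ref{row} at the
point $z_k$ together with Lemma \ref{key}. We have
\[
 Y_k=nv_k\Big(f-\frac{f'}{nf}-w\Big)-\theta,
\]
where the first term is a function of $\mathbf W_{k-1}$, and \eqref{theta} holds
with $\sigma^2\le6\delta_k$. On the same event $Y_{k-1}=Z_{k-1}$. It follows that
\[
 |\E_{k-1}Z_k|\le|Z_{k-1}|+\rho\,\delta_k,\qquad
 p\,\|Z_k-\E_{k-1}Z_k\|_p^2\le\tau\delta_k,
\]
where $\rho=C+8B^2/H$ and $\tau=Cp^{3+4/\varkappa}$. Lemma \ref{mart} with
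$\xi=\E_{k-1}Z_k$ and $\zeta=Z_k-\xi$ yields the recursion
\[
 \|Z_k\|_p^2\le\big(\|Z_{k-1}\|_p+\rho\,\delta_k\big)^2+\tau\delta_k.
\]
Let $T_k=\delta_1+\cdots+\delta_k$. Since
$(\rho T_k+\sqrt{\tau T_{k-1}})^2+\tau\delta_k\le(\rho T_k+\sqrt{\tau T_k})^2$,
induction gives $\|Z_k\|_p\le\rho T_k+\sqrt{\tau T_k}$. By \eqref{harm} we have
$T_k\le L\le p$, and so
\[
 \|Z_k\|_p\le\frac{8B^2L}H+C_1p^{2+2/\varkappa}
 =\frac B6+\frac{C_1}{C_0}B\le\frac B3
\]
for $C_0=\max\{4,6C_1\}$.

If $|Y_n|>B$, then $|Z_k|>B$ for the first $k$ with $|Y_k|>B$. By Markov's
inequality,
\[
 \Pr\{|Y_n|>B\}\le\sum_{k=1}^n\Pr\{|Z_k|>B\}\le n3^{-p}.
\]
In view of \eqref{ends}, this proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $B$ and $H$ as in \eqref{BH}. We show that $\Delta_n^*\le3H/n$ outside an
event of probability at most $Cn^{10}e^{-p}$. Since $\Delta_n^*\le1$, we may
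assume $H\le n$. Let
\[
 \mathbb D=\{z=u+iv:\ |u|\le2,\ 0<v\le n,\ nv\im w(z)\ge H\}.
\]
As $\im w\le v+1$, this set lies in the half-plane $v\ge1/n$, where $m_n-s$ is
Lipschitz with constant $2n^2$. Choose an $n^{-4}$-net in $\mathbb D$ with at
most $Cn^9$ points, and apply Proposition \ref{local} at each of them. Outside an
event of probability at most $Cn^{10}e^{-p}$ we get, for all $z\in\mathbb D$,
\begin{equation}\label{unif}
 |m_n(z)-s(z)|\le\frac B{n(v-n^{-4})}+\frac2{n^2}\le\frac{3B}{nv}.
\end{equation}

Assume \eqref{unif} and let $|x|\le2$. The function
\[
 v\mapsto v\im w(x+iv)=v^2+\int\frac{v^2\,dG(\lambda)}{(\lambda-x)^2+v^2}
\]
is continuous and increasing, and lies between $v^2$ and $v^2+v$. It therefore
takes the value $H/n$ at some $\eta\le1$. The segment from $x+i\eta$ to $x+in$ is
contained in $\mathbb D$. In particular $\eta\ge1/n$, and by the choice of $\eta$
we have $\eta\im s(x+i\eta)\le H/n$. Proposition \ref{smoothing} with $V=n$ and
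$a=3B/n$ gives
\[
 |\mathcal F_n(x)-G(x)|\le\frac{3B}n(3+2\log n)+\frac{2H}n+\frac{10}{n^2}
 \le\frac{3H}n.
\]
For $x<-2$ and $x>2$, monotonicity of $\mathcal F_n$ shows that
$|\mathcal F_n(x)-G(x)|$ is at most its value at $-2$ and $2$, respectively.
Thus $\Delta_n^*\le3H/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{main2} with $p=\lna+10L$. For $n\ge16$ we have
$L\le2\log n\le2\lna$ and $p\le21\lna$. Hence
\[
 \Pr\{\Delta_n^*>Cn^{-1}\beta_n^2\log n\}\le C\exp\{-\lna\}.
\]
Since $\beta_n\ge\log n$ for these $n$, we have $C\beta_n^2\le\beta_n^4$ for all
$n\ge n_0(A,\varkappa)$. The finitely many smaller values of $n$ are covered by
enlarging the constant in front of the exponential, by an amount depending only
on $A$, $\varkappa$ and $\alpha$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{mart}}

We may assume $\|\xi\|_p>0$. The function $\psi(t)=\E|\xi+t\zeta|^p$ is convex
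and twice continuously differentiable on the real line, and
$\psi'(0)=p\,\E\{|\xi|^{p-2}\re(\bar\xi\zeta)\}=0$. Thus $\psi\ge\psi(0)>0$. By
H\"older's inequality,
\[
 \psi''(t)\le p(p-1)\,\E\{|\xi+t\zeta|^{p-2}|\zeta|^2\}
 \le p(p-1)\,\psi(t)^{1-2/p}\|\zeta\|_p^2.
\]
As $2/p\le1$, this gives
$(\psi^{2/p})''\le\frac2p\psi^{2/p-1}\psi''\le2(p-1)\|\zeta\|_p^2$. Taylor's
formula now yields $\psi(1)^{2/p}\le\psi(0)^{2/p}+(p-1)\|\zeta\|_p^2$. \qed

\subsection{Proof of Lemma \ref{quad}}

Iterating Lemma \ref{mart} shows that $\|\sum_jd_j\|_p^2\le p\sum_j\|d_j\|_p^2$
for martingale differences $d_j$. In particular
$\|\sum_la_lx_l\|_p^2\le p\mu^2\sum_l|a_l|^2$ for complex numbers $a_l$. The
variable $\mathbf x^*\mathbf M\mathbf x-\Tr\mathbf M$ is the sum of the
martingale differences
\[
 d_j=M_{jj}(|x_j|^2-1)+\bar x_j\sum_{l<j}M_{jl}x_l+x_j\sum_{l<j}M_{lj}\bar x_l.
\]
Here $\||x_j|^2-1\|_p\le2\mu^2$, and $x_j$ is independent of the two sums. The
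triangle and Cauchy--Schwarz inequalities therefore give
\[
 \|d_j\|_p^2\le(4+2p)\mu^4
 \Big(|M_{jj}|^2+\sum_{l<j}\big(|M_{jl}|^2+|M_{lj}|^2\big)\Big).
\]
Summing over $j$ and using $4+2p\le4p$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava.
Twice-Ramanujan sparsifiers. {\it SIAM J. Comput.} {\bf 41} (2012), 1704--1721.

\bibitem{BK} F. Benaych-Georges and A. Knowles.
Lectures on the local semicircle law for Wigner matrices. arXiv:1601.04055.

\bibitem{CMS} C. Cacciapuoti, A. Maltsev and B. Schlein.
Bounds for the Stieltjes transform and the density of states of Wigner matrices.
{\it Probab. Theory Related Fields} {\bf 163} (2015), 1--59. arXiv:1311.0326.

\bibitem{CES} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder.
Mesoscopic central limit theorem for non-Hermitian random matrices.
{\it Probab. Theory Related Fields} {\bf 188} (2024).

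\bibitem{EKYY} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin.
The local semicircle law for a general class of random matrices.
{\it Electron. J. Probab.} {\bf 18} (2013), no.~59.

\bibitem{ES} L. Erd\H{o}s and D. Schr\"oder.
Fluctuations of functions of Wigner matrices.
{\it Electron. Commun. Probab.} {\bf 21} (2016).

\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin.
Rigidity of eigenvalues of generalized Wigner matrices.
{\it Adv. Math.} {\bf 229} (2012), 1435--1515.

\bibitem{GNTT} F. G\"otze, A. Naumov, A. Tikhomirov and D. Timushev.
On the local semicircular law for Wigner ensembles.
{\it Bernoulli} {\bf 24} (2018). arXiv:1602.03073.

\bibitem{GT03} F. G\"otze and A. Tikhomirov.
Rate of convergence to the semi-circular law.
{\it Probab. Theory Related Fields} {\bf 127} (2003), 228--276.

\bibitem{GT11} F. G\"otze and A. Tikhomirov.
On the rate of convergence to the semi-circular law. arXiv:1109.0611.

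\bibitem{HKR} Y. He, A. Knowles and R. Rosenthal.
Isotropic self-consistent equations for mean-field random matrices.
{\it Probab. Theory Related Fields} {\bf 171} (2018), 203--249.

\bibitem{HK} J. Henheik and A. Knowles.
Bernoulli flow for Erd\H{o}s--R\'enyi graphs. arXiv:2609.15566.

\bibitem{HL} J. Huang and B. Landon.
Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for
general $\beta$ and potentials.
{\it Probab. Theory Related Fields} {\bf 175} (2019), 209--253.

\bibitem{JP} S. G. G. Johnston and J. Prochno.
The macroscopic shape of Gelfand--Tsetlin patterns and free probability.
arXiv:2410.10754.

\bibitem{MP} V. A. Marchenko and L. A. Pastur.
Distribution of eigenvalues for some sets of random matrices.
{\it Math. USSR-Sb.} {\bf 1} (1967), 457--483.

\bibitem{P} L. A. Pastur.
On the spectrum of random matrices.
{\it Theoret. and Math. Phys.} {\bf 10} (1972), 67--74.

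\bibitem{Pl} \AA. Pleijel.
On a theorem by P. Malliavin. {\it Israel J. Math.} {\bf 1} (1963), 166--168.

\bibitem{RX} \'E. Ricard and Q. Xu.
A noncommutative martingale convexity inequality.
{\it Ann. Probab.} {\bf 44} (2016), 867--882.

\bibitem{Rio} E. Rio.
Moment inequalities for sums of dependent random variables under projective
conditions. {\it J. Theoret. Probab.} {\bf 22} (2009), 146--163.

\bibitem{ST} D. Shlyakhtenko and T. Tao, with an appendix by D. Jekel.
Fractional free convolution powers.
{\it Indiana Univ. Math. J.} {\bf 71} (2022).

\bibitem{SW} P. von Soosten and S. Warzel.
Random characteristics for Wigner matrices.
{\it Electron. Commun. Probab.} {\bf 24} (2019), no.~75. arXiv:1906.10677.

\bibitem{SV} N. Srivastava and R. Vershynin.
Covariance estimation for distributions with $2+\varepsilon$ moments.
{\it Ann. Probab.} {\bf 41} (2013), 3081--3111.

\end{thebibliography}
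\end{document}
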